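\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\fb}[1]{\{#1\}_{\mathrm f}}
\newcommand{\slb}[1]{\{#1\}_{\mathrm s}}
\newcommand{\step}[1]{\smallskip\noindent\textsc{#1}}
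\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\Large\bfseries Normal Forms at Nonlinear Turning Points\\and a Local Painlev\'e Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study singularly perturbed holomorphic Hamiltonian systems with one fast degree of freedom at their turning points.
At every isolated turning point, a symplectic transformation with asymptotics of factorial type reduces the system to a normal form, up to an exponentially small error.
The normal form has finitely many coefficients, which depend only on the slow variables and are complete formal invariants.
If the solutions are single-valued, we prove that the turning point has type $A_2$, $A_3$ or $D_4$ and that, apart from a stationary case, the normal form is Painlev\'e I, II or IV.
For nonresonant parameters this equivalence is exact, on a neighbourhood independent of the small parameter.
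The Hamiltonian need not be algebraic, and no Lax pair is used.
\end{abstract}

{\footnotesize
\noindent\textbf{Keywords:} exact perturbation theory, turning points, factorial asymptotics, slow--fast Hamiltonian systems, Painlev\'e property

\noindent\textbf{2020 MSC:} 34M60 (primary), 34E20, 34M55, 37J40
}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $H(q,p,x,\hbar)$ be a holomorphic function, and consider the singularly perturbed Hamiltonian system
\begin{equation}\label{eq:system}
 \hbar\,\partial_x q=\partial_pH,\qquad \hbar\,\partial_x p=-\partial_qH ,
\end{equation}
with a complex variable $x$ and a small complex parameter $\hbar$.
A nondegenerate critical point of $H|_{\hbar=0}$ in the variables $(q,p)$ determines a formal solution in powers of $\hbar$.
Nikolaev \cite{Nikolaev} has given conditions under which such formal solutions of nonlinear systems are Borel summable.

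That theory needs an invertible Jacobian, so it stops at the \emph{turning points}, where the critical point degenerates.
These are the points from which the Stokes curves issue.
For linear equations, one deals with them by reduction to a model equation, the simplest being Airy's.
We ask what the nonlinear models are, and when the reduction to them is exact.

\paragraph*{Main results}
Our first result (Theorem~\ref{thm:normal}) gives a normal form at every isolated turning point.
It assumes no integrability and allows any number of slow degrees of freedom.
Let $f(q,p)$ be the Hamiltonian frozen at the turning point, and let $\mu$ be its Milnor number.
Up to an exponentially small error, the system is symplectically equivalent to
\[
 f(q,p)+a_1e_1(q,p)+\dots+a_\mu e_\mu(q,p),
\]
where the $e_i$ are fixed polynomials and the $a_i$ depend only on $\hbar$ and the slow variables.
The $a_i$ are unique up to a formal symplectic change of those variables.
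The same theorem applies near a whole separatrix.
At a generic turning point of \eqref{eq:system}, the normal form is
\begin{equation}\label{eq:variable}
 \hbar m\,\partial_Xq=p,\qquad \hbar m\,\partial_Xp=6q^2+X,\qquad
 m=m\big(X,\tfrac12p^2-2q^3-Xq,\hbar\big).
\end{equation}
This is Painlev\'e I with a variable small parameter.
The function $m$ is an invariant, so for a general system Painlev\'e I itself is only the leading approximation.

Our second result (Theorem~\ref{thm:painleve}) determines the turning points near which the solutions of \eqref{eq:system} are single-valued.
They have type $A_2$, $A_3$ or $D_4$ and, apart from a stationary case, their normal forms are Painlev\'e I, II and IV.
If the parameters of the Painlev\'e equation are nonresonant, which is automatic in type $A_2$, then the error can be removed entirely.
One biholomorphism of a fixed neighbourhood then carries all solutions to Painlev\'e transcendents, for $\hbar$ in any given sector of opening less than $\pi$.

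We do not prove that these transformations are Borel summable.
Outside the nonresonant case of the second result, we do not remove the exponentially small error.

\paragraph*{Context}
For linear equations, exact reduction in a full neighbourhood of a turning point is due to Sibuya \cite{Sibuya}.
For slow--fast Hamiltonian systems, exponentially accurate normal forms are known near closed fast orbits \cite{Neishtadt} and near elliptic equilibria \cite{GL}.
At degenerate equilibria, Painlev\'e I and II were found as leading approximations by Haberman \cite{Haberman}; see also \cite{LY,Chiba}.
Kawai and Takei \cite{KT1,KT3} used Lax pairs to transform formal solutions of the Painlev\'e equations into those of Painlev\'e I near a simple turning point.
Iwaki \cite{Iwaki} extended their construction to Stokes segments.
Borel summability of the power series solutions of the six Painlev\'e equations, away from turning points, is treated in \cite{ALM}.

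At $\hbar=0$, our first result reduces to the isochore versality theorem of Colin de Verdi\`ere and Garay \cite{CdV,Garay}.
Its proof combines Moser's homotopy method \cite{Moser}, Malgrange's index computation \cite{Malgrange}, and a norm in the style of Boutet de Monvel and Kr\'ee \cite{BK}.
The argument that isolates the types $A_2$, $A_3$ and $D_4$ comes from the work of Ghys and Rebelo on semicomplete vector fields \cite{Rebelo,GR}.
The exact equivalence rests on a quantitative rigidity property of Okamoto's spaces of initial conditions \cite{Okamoto}.
This is in the spirit of Hamilton's stability theorem \cite{Hamilton}, and the model for those spaces at infinity is Serre's Stein surface \cite[Chapter~VI]{Hartshorne}.

\section{Systems and Their Fast Curves}

\subsection{Slow--Fast Hamiltonian Systems}

The \emph{fast variables} are $y=(q,p)\in\CC^2$, and the \emph{slow variables} are $b=(x,\xi)\in\CC^n\times\CC^n$.
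We use the Poisson bracket
\[
 \{g,k\}=\fb{g,k}+\hbar\slb{g,k},\qquad
 \fb{g,k}=g_pk_q-g_qk_p,\qquad
 \slb{g,k}=\sum_{i=1}^n(g_{\xi_i}k_{x_i}-g_{x_i}k_{\xi_i}),
\]
and write $V_g=\{g,\cdot\}$.
A map that preserves this bracket is called symplectic.

\begin{definition}
Let $\sY=\Delta\times\Delta'$ be a bidisc centred at the origin.
A \emph{system} is a function $\cH(y,b,\hbar)$ holomorphic near $\overline\sY\times\{b=0,\ \hbar=0\}$.
Its \emph{solutions} are the orbits of $V_\cH$ in the hypersurface $\cH=0$, regarded as unparametrised curves.
Put $f(y)=\cH(y,0,0)$.
The zero set of $f$ is the \emph{fast curve}.
The origin is an \emph{isolated turning point} if $f(0)=0$ and $f$ has an isolated degenerate critical point there.
\end{definition}

Multiplying $\cH$ by a unit does not change the solutions.
Equation \eqref{eq:system}, with $H(0)=0$, is the case $n=1$ and $\cH=\xi+H$.
Its hypersurface has coordinates $(q,p,x)$, in which $V_\cH$ becomes
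\begin{equation}\label{eq:V}
 V=\hbar\,\partial_x+H_p\,\partial_q-H_q\,\partial_p .
\end{equation}

Suppose that $f$ has no zeros on $\overline\Delta\times\partial\Delta'$.
By Weierstrass preparation, $f=u_0f_0$, where $u_0$ is a unit and $f_0$ is a monic polynomial in $p$ of some degree $d$.

\begin{definition}
Such a bidisc $\sY$ is \emph{admissible} if the fast curve in $\sY$ is nonempty and connected, and the discriminant of $f_0$ has no zeros on $\partial\Delta$.
If the discriminant has $\nu$ zeros in $\Delta$, counted with multiplicity, we put $\mu=\nu-d+1$.
\end{definition}

By the Riemann--Hurwitz formula, $\mu$ is the first Betti number of a smoothing of the fast curve.
After a linear symplectic change of $y$, an isolated turning point has arbitrarily small admissible bidiscs, and for these $\mu$ is its Milnor number.

\subsection{Asymptotics of Factorial Type}

In this paper a \emph{sector} is a set $\sS=\{0<|\hbar|<r,\ |\arg\hbar-\vartheta|<\gamma\}$ with $\gamma<\pi/2$.
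The direction and the opening are arbitrary, and the radius is taken as small as necessary.
A series $\hat g=\sum g^{(k)}\hbar^k$ with holomorphic coefficients on a fixed domain is of \emph{factorial type} if $|g^{(k)}|\le C^{k+1}k!$ there.
A holomorphic function $g$ has $\hat g$ as its \emph{expansion of factorial type} on $\sS$ if, uniformly on the domain and for all $k$,
\[
 \Big|g-\sum_{j<k}g^{(j)}\hbar^j\Big|\le C^{k+1}k!\,|\hbar|^k .
\]
We call a quantity \emph{negligible} if it is uniformly $O(e^{-c/|\hbar|})$ for some $c>0$.

We use three standard facts; see \cite{Balser}.
First, a series of factorial type is the expansion on $\sS$ of its \emph{truncated sum}
\[
 g^{(0)}+\int_0^{t_0e^{i\vartheta}}e^{-t/\hbar}\sum_{k\ge0}g^{(k+1)}\frac{t^k}{k!}\,dt ,
\]
where $t_0>0$ is small.
Second, expansions of factorial type are compatible with products, composition and differentiation, and a function with zero expansion is negligible.
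Third, suppose that finitely many sectors cover a punctured disc.
Then bounded holomorphic functions on these sectors with negligible differences have a common expansion of factorial type (the Ramis--Sibuya theorem).
We shrink domains and sectors slightly without comment when applying Cauchy's estimates.

\subsection{The Linear Equation on the Fast Curve}

Fix an admissible bidisc with radii $R,R'$.
Let $\cO$ be the ring of functions holomorphic near $\overline\sY$, and put
\[
 \cQ=\cO\big/\big(f\cO+\fb{f,\cO}\big).
\]
For $l=0,1$, let $\cA^l$ be the Banach algebra of series $\sum g_{ij}q^ip^j$ with norm $\sum(1+i+j)^l|g_{ij}|R^iR'^j$.
The fast bracket is a bounded map $\cA^1\times\cA^1\to\cA^0$.

\begin{lemma}[the linear equation]\label{lem:linear}
The space $\cQ$ has dimension $\mu$.
Let $e_1,\dots,e_\mu\in\cO$ represent a basis, and put
\[
 T_f(\chi,u,c)=\fb{\chi,f}-uf+\sum_i c_ie_i .
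\]
\begin{enumerate}
\item The operator $T_f:\cA^1\times\cA^0\times\CC^\mu\to\cA^0$ has a bounded linear right inverse $J$.
\item If $\chi$ and $u$ are holomorphic on $\sY$ and $T_f(\chi,u,c)=0$, then $c=0$, $\chi=\chi_0+gf$ and $u=\fb{g,f}$, for a constant $\chi_0$ and a function $g$ holomorphic on $\sY$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\fb{\chi,f}\equiv u_0\fb{\chi,f_0}$ modulo $f$, we may assume that $f=f_0$.
For $g\in\cA^0$, expand $g/f$ in a Laurent series in $p$ on $\overline\Delta\times\partial\Delta'$, and let $k$ be the part with nonnegative powers.
Then $k\in\cA^0$, and $g-kf$ is a polynomial in $p$ of degree less than $d$.
The same division is possible in $\cO$, and for functions holomorphic on $\sY$.
Thus functions modulo $f$ are $d$-tuples of functions of $q$.
On these tuples, $\chi\mapsto\fb{\chi,f}$ is a differential operator $L=M(q)\partial_q+N(q)$ with coefficients holomorphic near $\overline\Delta$.
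The matrix $M$ represents multiplication by $-f_p$, so $\det M$ is the discriminant up to sign.

Regard $L$ as an operator from $d$-tuples in $\cA^1$ to $d$-tuples in $\cA^0$.
The derivative is Fredholm of index $d$.
Multiplication by $M$ is Fredholm of index $-\nu$, as its Smith normal form shows.
The term $N$ is compact.
Hence $L$ is Fredholm of index $d-\nu$.
An element of its kernel is locally constant on the fast curve, which is connected and reduced.
So the kernel consists of the constants, and the cokernel has dimension $\mu$.

The natural map from $\cQ$ to this cokernel is surjective, because polynomials are dense.
Since $L$ has no singular point near $\partial\Delta$, a solution of $L\chi=g$ on $\Delta$ extends across $\partial\Delta$ whenever $g$ does.
Hence the map is also injective.
This proves that $\dim\cQ=\mu$ and that $T_f$ is surjective.
By the open mapping theorem, the monomials of norm one in $\cA^0$ have uniformly bounded preimages.
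As $\cA^0$ is an $\ell^1$ space, these define $J$.

In (2), the same extension property shows that $\sum c_ie_i$ vanishes in $\cQ$, so $c=0$.
The description of the kernel of $L$ gives the rest.
\end{proof}

\section{The Normal Form}

\subsection{Existence and Uniqueness}

For a tuple $a=(a_1,\dots,a_\mu)$ depending only on $(b,\hbar)$ and vanishing at $b=\hbar=0$, the associated \emph{normal form} is
\[
 \cN_a=f+\sum_{i=1}^\mu a_i(b,\hbar)\,e_i(y).
\]

Consider formal series in $(b,\hbar)$ with coefficients holomorphic on $\sY$.
Give the monomial $b^\beta\hbar^k$ the degree $D=|\beta|+2k$, so that the bracket is homogeneous of degree zero.
If $\chi$ and $u$ have positive order, the operator $V_\chi-u$ raises the order.
These operators form a pronilpotent Lie algebra, and we call their exponentials \emph{formal equivalences}.
Each is a formal symplectic substitution followed by multiplication by a unit, and is the identity at $b=\hbar=0$.

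\begin{theorem}[normal form]\label{thm:normal}
Let $\cH$ be a system on an admissible bidisc $\sY$, and let $e_1,\dots,e_\mu$ represent a basis of $\cQ$.
For every $\sY'\Subset\sY$, there is a neighbourhood $\mathsf B$ of $b=0$ such that the following hold on $\sY'\times\mathsf B$.
\begin{enumerate}
\item There are series $\hat a$, $\hat\Phi$, $\hat U$ of factorial type, with $\hat\Phi$ symplectic, such that
$\cN_{\hat a}\circ\hat\Phi=\hat U\cH$.
Their Taylor series in $b$ define a formal equivalence.
\item On every sector, these series are the expansions of factorial type of holomorphic $a$, $\Phi$, $U$, such that $\Phi$ is symplectic and
$\cN_a\circ\Phi-U\cH$ is negligible.
\item Two normal forms $\cN_{\hat a}$ and $\cN_{\hat a'}$ are formally equivalent if and only if $\hat a'=\exp(V_{\chi_0})\hat a$ for a formal series $\chi_0$ in $(b,\hbar)$ alone.
\end{enumerate}
\end{theorem}

\begin{proof}
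\step{Step 1. A Banach algebra of divergent series.}
Fix $\rho>0$.
For $g=\sum g_{\beta,k}b^\beta\hbar^k$, put
\[
 \|g\|=\sum_{\beta,k}\|g_{\beta,k}\|\,\rho^{D}(1+D)^{1-k},\qquad D=|\beta|+2k .
\]
Let $\cG$, $\cG^0$, $\cG^1$ be the spaces of series of finite norm with coefficients in $\CC$, $\cA^0$, $\cA^1$ respectively.
They are Banach algebras, because
\[
 (1+D+D')^{1-k-k'}\le(1+D)^{1-k}(1+D')^{1-k'} .
\]
The expression $\hbar\slb{b^\beta\hbar^k,b^{\beta'}\hbar^{k'}}$ is a combination of monomials of degree $D+D'$ and of order $k+k'+1$ in $\hbar$.
The absolute values of its coefficients have sum at most $|\beta||\beta'|\le(1+D)(1+D')$.
Therefore
\begin{equation}\label{eq:bracket}
 \|\hbar\slb{g,g'}\|\le\|g\|\,\|g'\| .
\end{equation}
So the full bracket is a bounded map $\cG^1\times\cG^1\to\cG^0$, with a bound independent of $\rho$.

Every series of finite norm is of factorial type on $\sY\times\{|b|<\rho/2\}$.
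Indeed, its coefficient of $\hbar^k$ is bounded there by
$\|g\|\,\rho^{-2k}\sup_{j\ge0}2^{-j}(1+j+2k)^k\le C^{k+1}k!$.
Finally, the norm of $\mathcal R=\cH-f$ in $\cG^1$ tends to zero with $\rho$.

\step{Step 2. The homotopy equation.}
For $\cK\in\cG^1$, define $T_\cK:\cG^1\times\cG^0\times\cG^\mu\to\cG^0$ by
\[
 T_\cK(\chi,u,c)=\{\chi,\cK\}-u\cK+\sum_ic_ie_i .
\]
For $\cK=f$ the slow bracket vanishes, so the operator $J$ of Lemma~\ref{lem:linear}, applied to each coefficient, is a right inverse.
By \eqref{eq:bracket}, $\|T_\cK-T_f\|\le C\|\cK-f\|$.
Hence $J(T_\cK J)^{-1}$ is a right inverse of $T_\cK$ for $\cK$ in a ball about $f$.
It is bounded and Lipschitz in $\cK$ there, and neither the radius nor the bounds depend on $\rho$.

For $0\le s\le1$, put $\cK_s=f+(1-s)\mathcal R+\sum a_i(s)e_i$, and consider
\[
 (\chi_s,\,u_s,\,\partial_sa)=J(T_{\cK_s}J)^{-1}\mathcal R,\qquad a(0)=0 .
\]
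The last component is an ordinary differential equation for $a$ in the Banach space $\cG^\mu$.
When $\rho$ is small, so is $\|\mathcal R\|$, and there is a solution on $[0,1]$.
By construction,
\begin{equation}\label{eq:homotopy}
 \partial_s\cK_s+\{\chi_s,\cK_s\}=u_s\cK_s,\qquad \cK_0=\cH,\qquad \cK_1=\cN_{\hat a},
\end{equation}
where $\hat a=a(1)$.
The series $\chi_s$, $u_s$ and $a(s)$ vanish at $b=\hbar=0$, since $\mathcal R$ does.
Thus \eqref{eq:homotopy} defines a formal equivalence.

\step{Step 3. Summation.}
On a given sector, replace $\chi_s$, $u_s$ and $a(s)$ by their truncated sums.
The differential equation in \eqref{eq:homotopy} then holds up to a function with zero expansion, which is negligible, uniformly in $s$.
The vector field $V_{\chi_s}$ is small on compact subsets of $\sY$ when $b$ and $\hbar$ are small.
So its flow $\Phi_s$ exists on $\sY'\times\mathsf B$ for $0\le s\le1$, and it is symplectic.
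Up to a negligible error,
\[
 \partial_s(\cK_s\circ\Phi_s)=(u_s\circ\Phi_s)(\cK_s\circ\Phi_s).
\]
Hence $\Phi=\Phi_1$ and $U=\exp\int_0^1u_s\circ\Phi_s\,ds$ satisfy the identity in (2).
The functions obtained on overlapping sectors differ negligibly, by Gr\"onwall's inequality.
The Ramis--Sibuya theorem gives their common expansions $\hat\Phi$ and $\hat U$.
This proves (1) and (2).

\step{Step 4. Uniqueness.}
A series $\chi_0(b,\hbar)$ acts on a normal form only through its coefficients, which gives one implication in (3).
Conversely, let $\cN_{\hat a'}=\exp(V_\chi-u)\cN_{\hat a}$, where $\chi$ and $u$ have order at least $D$.
The terms of degree $D$ give
\[
 \fb{\chi_D,f}-u_Df=\sum_i(\hat a_i'-\hat a_i)_D\,e_i .
\]
By Lemma~\ref{lem:linear}(2), $\chi_D=\chi_0+gf$ and $u_D=\fb{g,f}$, where $\chi_0$ does not depend on $y$.
The operator $V_{g\cN_{\hat a}}-\{g,\cN_{\hat a}\}$ annihilates $\cN_{\hat a}$.
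After factoring out its exponential and $\exp V_{\chi_0}$, we are in the same situation with $D+1$ in place of $D$ and $\exp(V_{\chi_0})\hat a$ in place of $\hat a$.
The product of the factors $\exp V_{\chi_0}$ converges formally, and (3) follows.
\end{proof}

The functions $e_i$ may be chosen to be polynomials.
If we give up the normalisation at $b=\hbar=0$, the construction also works with $f$ replaced, in $\mathcal R$ and $\cK_s$, by a polynomial close to it in $\cA^1$.
So the normal form can always be made polynomial in the fast variables.
By Gr\"onwall's inequality, its solutions approximate those of $\cH$ with negligible error for complex flow times up to $c/|\hbar|$, as long as they stay in the domain.

\subsection{Quasi-Homogeneous Points and Separatrices}

Give $q$ and $p$ positive integer weights with sum $h$, and let $\cD_\lambda$ be the corresponding dilation by $\lambda\in\CC^*$.

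\begin{lemma}[normalising the fast curve]\label{lem:area}
Suppose that the germ of the fast curve is isomorphic to a quasi-homogeneous curve $\{f_\star=0\}$.
Then $f$ is a unit times $f_\star$ in suitable area-preserving coordinates.
\end{lemma}

\begin{proof}
In coordinates where the curve is $\{f_\star=0\}$, the area form is $k\,dp\wedge dq$ for a unit $k$.
For a unit $\lambda(y)$, the map $y\mapsto\cD_{\lambda(y)}y$ preserves the curve.
Its Jacobian is $(1+\mathcal E/h)\lambda^h$, where $\mathcal E$ is the weighted Euler vector field.
The operator $1+\mathcal E/h$ is invertible on germs, so we can make this Jacobian equal to $k$.
\end{proof}

\begin{example}[turning points of corank one]
If the Hessian has rank one, we may take $f=\frac12p^2+q^{k+1}$.
Then $\mu=k$.
Modulo $f$, the part of $\fb{f,\chi}$ that is even in $p$ is divisible by $q^k$, so $1,q,\dots,q^{k-1}$ form a basis of $\cQ$.
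Every such system therefore reduces to the polynomial oscillator
$\frac12p^2+q^{k+1}+\sum_{i<k}a_i(b,\hbar)q^i$.
\end{example}

\begin{example}[closed orbits and separatrices]
Let $\cH=\frac12p^2+W(q,b)$.
Suppose that $W(q,0)$ is real and nonpositive on a real interval, with simple zeros at its ends.
Map a thin neighbourhood of the interval conformally to a disc, and lift this map to an area-preserving map of $(q,p)$.
This gives an admissible bidisc.

If $W(q,0)$ has no other zeros, then $\mu=1$.
We may take $e_1=1$, because the period of the closed orbit is nonzero.
In the normal form $f+a(b,\hbar)$ the fast and slow motions separate, as in Neishtadt's averaging theorem \cite{Neishtadt}.

Suppose instead that there is exactly one other zero, and that it is double.
The real fast curve is then a figure-eight separatrix, and $\mu=3$.
An element of $f\cO+\fb{f,\cO}$ vanishes at the saddle and has zero time integral over both loops.
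If it is a polynomial in $q$, its real and imaginary parts each have at least three real zeros.
So $1,q,q^2$ form a basis of $\cQ$.
Near the entire separatrix, the system reduces to
$\frac12p^2+W(q,0)+a_0+a_1q+a_2q^2$.
\end{example}

\section{Turning Points with the Painlev\'e Property}

We now return to \eqref{eq:system}, and suppose that it has an isolated turning point at the origin.

\begin{definition}
The system has the \emph{local Painlev\'e property} if the origin has a neighbourhood $\sU$ in $(q,p,x)$-space with the following property.
For all small $\hbar\ne0$, a solution that stays in $\sU$ while it is continued along a closed path in the $x$-plane returns to its initial value.
\end{definition}

On each branch of the fast curve, take a small loop around the origin.
It lies in an orbit of $V$ at $x=\hbar=0$.
Following the nearby orbits around the loop gives a germ of a map of a transversal, which depends holomorphically on $\hbar$.

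\begin{definition}
The turning point has \emph{trivial holonomy} if this map is the identity for every branch.
\end{definition}

This condition does not depend on the size of the loops.
It can be tested on Taylor series, so it is preserved by formal equivalences.

\subsection{The Three Models}

The models have Hamiltonians $H_\star=f-xe-\ell_\alpha$, with the following data.
\[
\begin{array}{c|c|c|c|c|c|c}
 \text{equation}&\text{type}&f&e&\ell_\alpha&\text{weights of }q,p&h\\ \hline
 \mathrm{I}&A_2&\frac12p^2-2q^3&q&0&2,\,3&5\\[2pt]
 \mathrm{II}&A_3&\frac12p^2-\frac12q^4&\frac12q^2&\alpha q&1,\,2&3\\[2pt]
 \mathrm{IV}&D_4&qp(p-q)&qp&\alpha_1q+\alpha_2p&1,\,1&2
\end{array}
\]
The first two give $\hbar^2q''=6q^2+x$ and $\hbar^2q''=2q^3+xq+\alpha$.
The third is the usual polynomial Hamiltonian of Painlev\'e IV.
We extend $\cD_\lambda$ by giving $x$ the weight $h-1$, and $\hbar$ and $\alpha$ the weight $h$.
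Then $H_\star$ has weight $h+1$.
Write $V_\star$ for the vector field \eqref{eq:V} of the model.

To the $j$th branch of the curve $f=0$ we attach a chart $(w,v)$ and two numbers $r_j$, $s_j$.
\begin{equation}\label{eq:charts}
\begin{array}{c|l|c|c}
 &\text{chart}&r_j&s_j\\ \hline
 \mathrm{I}&q=w^{-2},\quad p=-2w^{-3}-\frac12xw-\frac12r_jw^2+vw^3&\hbar&1\\[2pt]
 \mathrm{II}&q=w^{-1},\quad p=\pm(w^{-2}+\frac12x)-r_jw+vw^2&\frac12\hbar\mp\alpha&\frac12\\[2pt]
 \mathrm{IV}&q=w^{-1},\quad p=-r_jw+vw^2&\alpha_1&0\\
 &p=w^{-1},\quad q=r_jw+vw^2&\alpha_2&0\\
 &q=w^{-1},\quad p=w^{-1}+x-r_jw+vw^2&\hbar-\alpha_1-\alpha_2&1
\end{array}
\end{equation}
In case I we restrict the chart to $|w^3p+2|<1$, so that it is injective.
The coordinates $w$ and $v$ have weights $-1$ and $h+1$.
In every case,
\[
 \sum_jr_j=\hbar,\qquad \sum_js_j=1,\qquad e=s_jw^{-2}+O(w^{-1}).
\]
Substitution gives
\begin{equation}\label{eq:liouville}
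 \hbar\,p\,dq-H_\star\,dx=\hbar\,dS_j+\hbar\Big(\frac{r_j}{w}+c_jv\Big)dw-K_j\,dx ,
\end{equation}
where $S_j$ is a Laurent polynomial, $K_j$ is a polynomial, and $c_j$ is a nonzero constant.
Consequently $V_\star$ is polynomial in each chart, with $V_\star w=\partial_vK_j/c_j$.
This function equals $\pm1$ on $w=0$.
It also equals $\pm1$ on the branch itself, which is given by $v=x=\hbar=\alpha=0$.
The orbits near the loop therefore extend to discs across $w=0$, so the models have trivial holonomy for all small $\hbar$ and $\alpha$.

\begin{definition}
A parameter value $\theta$ is \emph{nonresonant} if, for $\hbar=1$ and $\alpha=\theta$, we have $\sum n_jr_j\neq0$ for all nonnegative integers $n_j$ that are not all zero.
\end{definition}

In case I there is no parameter and the condition always holds.
In case II it excludes only the rational $\theta$ with $|\theta|\ge\frac12$.

Suppose that a turning point has one of the three types.
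By Lemma~\ref{lem:area}, we may assume that $f$ is as in the first table.
Comparing weights shows that $1$, $e$ and the monomials of $\ell_\alpha$ are independent in $\cQ$, and there are $\mu$ of them.
So Theorem~\ref{thm:normal} gives a normal form
\begin{equation}\label{eq:ellnormal}
 \cN=f-\hat Xe-\ell_{\hat A}-\hat E ,\qquad\text{and we put}\qquad \hat m=\slb{\hat X,\hat E}.
\end{equation}
If $\hat A$ is independent of $b$, then $V_\cN\hat X=\hbar\hat m$.
Thus $(q,p,\hat X)$ satisfies the model equation with $\hbar\hat m$ in place of $\hbar$.
We call the turning point \emph{stationary} if $\hat m$ vanishes at $b=\hbar=0$.
In type $A_2$, a nonstationary point has $(\hat X,\hat E)$ as slow coordinates, and the normal form is \eqref{eq:variable}.
By Theorem~\ref{thm:normal}(3), the function $\hat m$, written in these coordinates, is invariant under formal equivalences.

\subsection{The Classification}

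\begin{theorem}[local Painlev\'e classification]\label{thm:painleve}
Let \eqref{eq:system} have an isolated turning point at the origin.
\begin{enumerate}
\item If the system has the local Painlev\'e property, then the turning point has type $A_2$, $A_3$ or $D_4$, and it has trivial holonomy.
\item A turning point of one of these types has trivial holonomy if and only if $\hat A$ and $\hat m$ are independent of $b$.
\item Suppose that the conditions in (2) hold and that the turning point is not stationary.
Then, for every sector $\sS$, there are a neighbourhood $\sU$ of the origin, a holomorphic function $\theta(\hbar)$, and a holomorphic map $\Psi:\sU\times\sS\to\CC^3$, with the following properties.
\begin{itemize}
\item The function $\theta$ has the expansion of factorial type $\hat\theta=\hat A/(\hbar\hat m)$.
\item The map $\Psi$ is injective for each $\hbar$. It has an expansion of factorial type whose leading term is a biholomorphism fixing the origin.
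\item The field $\Psi_*V$ is a unit times $V_\star+\mathcal W$, where $V_\star$ has parameter $\alpha=\hbar\theta(\hbar)$ and $\mathcal W$ is negligible.
\end{itemize}
If $\hat\theta(0)$ is nonresonant, then $\Psi$ can be chosen so that $\mathcal W=0$.
\end{enumerate}
\end{theorem}

We prove the first two parts here, and the third in Section~\ref{sec:exact}.

\begin{proof}[Proof of (1) and (2)]
\step{Step 1. The type.}
Let $dt=dq/f_p=-dp/f_q$ be the time form of the fast flow.
On the normalisation of a branch $C_i$ of the fast curve, it has a pole of order
\[
 k_i=2\delta(C_i)+\sum_{j\ne i}C_i\cdot C_j ,
\]
by the adjunction formula.
Here $\delta$ is the delta invariant.
Since the critical point is degenerate, $k_i\ge2$.

If $k_i\ge3$, there are arbitrarily small paths in the punctured branch with distinct endpoints and $\int dt=0$.
To find one, turn through the angle $2\pi/(k_i-1)$ and adjust the endpoint slightly.
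The same is true if $k_i=2$ and the residue is nonzero: make a full turn, and then flow for the time that cancels the period.
Such a path is a solution of the fast flow along a closed path of times $t$.
For small $\hbar$, the nearby solution of \eqref{eq:system} along the closed path $x=\hbar t$ does not return to its initial value.

The local Painlev\'e property therefore forces $k_i=2$, with zero residue, on every branch.
The formula for $k_i$ leaves three possibilities: one branch with $\delta=1$, two smooth branches with intersection number two, or three smooth branches that are pairwise transverse.
These are $A_2$, $A_3$ and $D_4$.
As the residues vanish, each loop corresponds to a closed path of times.
The nearby solutions return to their initial values along it, so the holonomy is trivial.

\step{Step 2. The holonomy of the normal form.}
Near the $j$th loop, solve $\cN=0$ for $p=P(q;X,A,E)$.
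(On the branch $q=0$, interchange the roles of $q$ and $p$.)
With $q$ as time, the slow variables follow the flow of the Hamiltonian $-\hbar P$ for the bracket $\slb{\cdot,\cdot}$.
By the Magnus expansion \cite{Magnus}, the holonomy is $\exp\slb{\Lambda_j,\cdot}$, where
\[
 \Lambda_j=\sum_{l\ge1}\hbar^l\Lambda_{j,l}
\]
and $\Lambda_{j,l}$ is a universal integral of $(l-1)$-fold slow brackets of $P$.
The holonomy is trivial exactly when every $\Lambda_j$ is independent of $b$.
Below, the signs $\pm$ do not depend on $j$.

Let $r_j^\circ(\alpha)$ denote $r_j$ at $\hbar=0$.
By \eqref{eq:liouville},
\[
 \Lambda_{j,1}=\pm\oint P\,dq=\pm2\pi i\,r_j^\circ(\hat A).
\]
Since this does not involve $X$ or $E$, the forms $\partial_EP\,dq=dt$ and $\partial_XP\,dq=e\,dt$ have zero period.
The term $\Lambda_{j,2}$ is one half of the ordered double integral of $\slb{P,P}$, up to sign.
In it, the coefficient of $\slb{\hat X,\hat E}$ is therefore
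\[
 \pm\oint t\,e\,dt=\pm2\pi i\,s_j .
\]
Here we evaluated the integral as a residue at $w=0$.

Suppose that $\hat A=A_*$ and $\hat m=m_*$ are independent of $b$.
Then $\Lambda_{j,l}$ is $m_*^{l-1}$ times the corresponding term for the model, evaluated at $(\hat X,A_*,\hat E)$.
That term is independent of $X$ and $E$, because the model has trivial holonomy.
This proves one implication in (2).

\step{Step 3. The converse.}
Assume that the holonomy is trivial, and let $A_*$ and $m_*$ be the values of $\hat A$ and $\hat m$ at $b=0$.
Suppose inductively that
\[
 \hat A-A_*=\hbar^kA'(b)+O(\hbar^{k+1}),\qquad
 \hat m-m_*=\hbar^{k-1}m'(b)+O(\hbar^{k}).
\]
This holds for $k=0$ with $m'=0$.
Replace $\hat A$ by $A_*$ and $\slb{\hat X,\hat E}$ by $m_*$ in the formula for $\Lambda_j$.
By Step~2, the result is independent of $b$.
At order $\hbar^{k+1}$, the replacement affects only $\Lambda_{j,1}$ and the coefficient of $\slb{\hat X,\hat E}$ in $\Lambda_{j,2}$.
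Hence
\[
 \Lambda_j=(\text{independent of }b)+2\pi i\,\hbar^{k+1}\big(\pm r_j^\circ(A')\pm s_jm'\big)+O(\hbar^{k+2}).
\]
The expression in parentheses must be constant, and it vanishes at $b=0$.
Summing over $j$ gives $m'=0$, since $\sum r_j^\circ=0$ and $\sum s_j=1$.
Then every $r_j^\circ(A')$ vanishes, so $A'=0$.
This completes the induction.
\end{proof}

\begin{example}[the classical Painlev\'e test]
Let $g$ and $k$ be holomorphic and vanish at $x=0$.
The equations
\[
 \hbar^2q''=6q^2+g(x)\qquad\text{and}\qquad \hbar^2q''=2q^3+g(x)q+k(x)
\]
are already in the form \eqref{eq:ellnormal}, with $X=g$, $E=-\xi$, $m=g'$, and $A=k$ in the second case.
Their holonomy is trivial exactly when $g''=0$ and, in the second case, $k'=0$.
These are the conditions found by Painlev\'e's test.
In particular, the first equation is not formally equivalent to Painlev\'e I unless $g$ is linear.
\end{example}

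\section{Exact Equivalence with the Painlev\'e Equations}\label{sec:exact}

A negligible error cannot be removed simply by integrating along solutions, because solutions leave the neighbourhood near their poles.
We use the trivial holonomy to fill in these holes.
The space of solutions then becomes a small deformation of Okamoto's space, and we show that this deformation is trivial.

\subsection{The Spaces of Initial Conditions}

Gluing the charts \eqref{eq:charts} to the $(q,p)$-plane adds one line $L_j=\{w=0\}$ for each chart.
Denote the resulting surface by $\cM_{x,\hbar,\alpha}$.
For $\hbar\ne0$ it is Okamoto's space \cite{Okamoto}.
These surfaces form a smooth family $\mathcal X$ over all $(x,\hbar,\alpha)$, and $\mathcal X$ carries the vector field $V_\star$ and the dilations $\cD_\lambda$.

On the central surface $\cM_\circ=\cM_{0,0,0}$, the function $f$ is holomorphic and proper.
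Its zero set $C_0$ consists of the origin and the lines $v=0$ of the charts.
Choose a smooth function $\tilde E$ near $C_0$ in $\mathcal X$ that equals $H_\star$ where $\hbar=0$ and $\alpha=0$.
Inside a fixed small neighbourhood of $C_0$, put
\[
 \sN_\delta=\big\{|x|,\ |\tilde E|,\ |\hbar|,\ |\alpha|<\delta\big\}.
\]
For small $\delta$, these sets form a basis of relatively compact neighbourhoods of $C_0$.
Since $H_\star$ is conserved at $\hbar=0$, we have
\begin{equation}\label{eq:slowdrift}
 |V_\star\tilde E|+|\overline{V_\star}\tilde E|\le C(|\hbar|+|\alpha|)\qquad\text{on }\sN_\delta .
\end{equation}

\begin{lemma}[a plurisubharmonic exhaustion]\label{lem:psh}
Let $\theta_0$ be nonresonant.
Let $\cM$ be the union of the surfaces $\cM_{0,1,\theta}$ for $\theta$ in a sufficiently small ball about $\theta_0$.
Then $\cM$ has a Hermitian metric $g$ and a smooth function $\psi\ge1$ with the following properties.
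\begin{enumerate}
\item There are holomorphic charts of a fixed size in which $g$ is uniformly comparable to the Euclidean metric and all derivatives of $g$ and $\psi$ are bounded.
Each is related to one of the charts $(q,p)$, $(w,v)$ with distortion bounded by powers of $\psi$.
The volume of $\{\psi<R\}$ grows polynomially in $R$.
\item We have $i\partial\bar\partial\psi\ge c\,\psi^{-3/2}g$, and the tangent bundle along the surfaces has curvature $O(\psi^{-2})$.
\item Let $\delta$ be small and let $0<\epsilon'<\delta^{h/(h+1)}<\epsilon''$.
For all small $\hbar\neq0$, the image of $\sN_\delta\cap\cM_{0,\hbar,\hbar\theta}$ under $\cD_{\hbar^{-1/h}}$ contains $\{\psi<\epsilon'/|\hbar|\}$ and is contained in $\{\psi<\epsilon''/|\hbar|\}$, as subsets of $\cM_{0,1,\theta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{Step 1. The end of the surface.}
The level set $T=\{f=1\}\subset\cM_\circ$ is an elliptic curve, with holomorphic differential $du$ given by the fast time.
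The map $(\rho,P)\mapsto\cD_\rho P$ presents $\cM_\circ\setminus C_0$ as the quotient of $\CC^*\times T$ by the $(h+1)$st roots of unity.
Put $Z=\rho^h$.
A root $\omega$ acts by $Z\mapsto\omega^{-1}Z$ and $du\mapsto\omega\,du$, and fixes the points $T\cap L_j$.

The surface $\cM_{0,1,\theta}$ has the same charts as $\cM_\circ$.
By \eqref{eq:liouville}, its $j$th transition map differs from that of $\cM_\circ$ by $v\mapsto v-r_j/(c_jw)$.
As $\lambda\to0$, the dilations carry each of its points into $\sN_\delta$.
So every point outside a large compact set is carried to the hypersurface $|\tilde E|=\delta$ by some small $\lambda$.

It follows that the complement of a compact set is covered by two kinds of pieces of $\{|\rho|>\rho_0\}\times T$.
The \emph{inner} pieces lie over small discs about the points $T\cap L_j$, and the \emph{outer} piece lies over the complement of smaller discs.
They are glued over annuli.
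By homogeneity, the gluing maps from outer to inner coordinates have convergent expansions
\[
 Z'=Z+\phi_0(u)+\phi_1(u)Z^{-1}+O(Z^{-2}),\qquad u'=u+\phi_2(u)Z^{-1}+O(Z^{-2}),
\]
which are holomorphic in $\theta$.
Here $u$ is measured from the centre of the disc.

To first order, the shift of $v$ changes $f$ by $-r_jV_\star\log w$.
Hence $\phi_0=-\frac h{h+1}r_j\,\partial_u\log w$ on the $j$th annulus, and the residues of $\phi_0$ have sum $-h/(h+1)$.
The gluing commutes with the roots of unity, so $\phi_1(\omega u)=\omega^{-2}\phi_1(u)$ and $\phi_2(\omega u)=\phi_2(u)$.
In particular, $\phi_1$ and $\phi_2$ have no residues.

\step{Step 2. Almost flat coordinates.}
The group $H^1(T,\cO)$ is spanned by $d\bar u$ and is detected by the sum of residues.
So any holomorphic function $\phi$ on the annuli splits as $\phi^{\rm out}-\phi^{\rm in}$, where both terms are locally of the form $(\text{holomorphic})+\beta\bar u$.
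The constant $\beta$ is a fixed nonzero multiple of the sum of the residues.
We choose this splitting to be linear in $\phi$ and, by averaging, equivariant.

On each piece, using its own coordinates and the appropriate superscript, put $z_2=u+\phi_2^{\rm out/in}(u)/Z$.
The outer and inner definitions agree up to $O(Z^{-2})$.
The function $\tilde\phi_1=\phi_1-\phi_0'\phi_2^{\rm out}$ has the same symmetry as $\phi_1$, so it has no residues.
Put
\[
 W=Z+\phi_0^{\rm out/in}(z_2)+\tilde\phi_1^{\rm out/in}(u)/Z .
\]
Again the two definitions agree up to $O(Z^{-2})$, together with all derivatives.
Locally,
\[
 W=z_1+\beta\bar z_2 ,
\]
where $(z_1,z_2,\theta)$ are holomorphic coordinates on a box of fixed size.
The constant $\beta$ comes from $\phi_0$, so it is nonzero and independent of $\theta$.
Different determinations of $(z_1,z_2)$ are related by translations and rotations, up to $O(Z^{-2})$.

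The functions $\Re W$ and $\Im W$ are the real parts of the holomorphic coordinates $z_1+\bar\beta z_2$ and $-i(z_1-\bar\beta z_2)$.
The function $|W|-|W|^{1/2}$ has real Hessian at least $\frac14|W|^{-3/2}$ for large $|W|$.
So its Levi form in $(z_1,z_2)$ is at least $c|W|^{-3/2}$.
Now patch the functions $|W|-|W|^{1/2}+|\theta|^2$, and the metrics $|dz_1|^2+|dz_2|^2+|d\theta|^2$, by a partition of unity in $|u|$.
The errors are $O(Z^{-2})$ with all derivatives.
This gives $\psi$ and $g$ on the end, satisfying (1) and (2), with $\psi\sim|Z|$.

\step{Step 3. The compact part.}
The surface $\cM_{0,1,\theta_0}$ now has an exhaustion that is strictly plurisubharmonic outside a compact set.
By Grauert's theorem \cite{Grauert}, it is Stein if it contains no compact curve.
Suppose that $C$ is an irreducible compact curve in it.
By \eqref{eq:liouville}, the residue theorem for $p\,dq$ on $C$ gives $\sum r_j\,(C\cdot L_j)=0$.
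Nonresonance forces $C$ to avoid every $L_j$.
Then $C$ lies in $\CC^2$, which is impossible.

So this surface has a strictly plurisubharmonic function $\psi_0$.
Extend it smoothly to nearby $\theta$ over a large compact set.
Compose $\psi$ with a convex nondecreasing function that is constant for small values and equals the identity for large values, so that it extends over $\cM$.
Then add a small multiple of $\psi_0$, cut off in the region where the composition is strictly plurisubharmonic.
Finally, add a large multiple of $1+|\theta|^2$, and extend $g$ in any way.
This gives (1) and (2) on all of $\cM$.

\step{Step 4. The sublevel sets.}
On the boundary of $\sN_\delta\cap\cM_{0,\hbar,\hbar\theta}$, where $|\tilde E|=\delta$, the function $|\hbar|\,\psi\circ\cD_{\hbar^{-1/h}}$ tends uniformly to $\delta^{h/(h+1)}$.
The second inclusion in (3) follows by the maximum principle.
The set $\{\psi<\epsilon'/|\hbar|\}$ is connected for small $\hbar$, contains the origin, and does not meet the dilated boundary.
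This gives the first inclusion.
\end{proof}

\subsection{Removing the Exponentially Small Error}

\begin{proof}[Proof of Theorem~\ref{thm:painleve}(3)]
\step{Step 1. A negligible perturbation of the model.}
Apply Theorem~\ref{thm:normal}(2) on a sector slightly larger than $\sS$.
The truncated sum $A$ is independent of $b$.
The bracket $\slb{X,E}$ differs negligibly from the truncated sum $m(\hbar)$ of $\hat m$.
Since $m$ has a nonzero limit, $(X,E)$ are coordinates on the slow plane.
Hence $(q,p,X)\circ\Phi$ is a coordinate system on the hypersurface $\xi+H=0$.

In these coordinates, $V$ is a unit times a negligible perturbation of the model field with parameters $(\hbar m,A)$.
The dilation by $m^{-1/h}$ changes these parameters to $(\hbar,\hbar\theta)$, where $\theta=A/(\hbar m)$.
Note that $\hat A$ has no constant term.
This proves all the assertions except the last.

Now assume that $\theta_0=\hat\theta(0)$ is nonresonant, and keep $\alpha=\hbar\theta(\hbar)$ throughout.
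After a constant positive dilation, which rescales $\hbar$, we may assume that our coordinates cover any given bounded set.
After dividing by a unit, we have a vector field $\tilde V$ such that
\[
 \tilde V-V_\star\ \text{is negligible},\qquad \tilde Vx=V_\star x=\hbar .
\]
The orbits of $\tilde V$ close up along the loops.
It suffices to conjugate $\tilde V$ to $V_\star$ near the origin by a map negligibly close to the identity.

\step{Step 2. Filling in the poles.}
Take $\delta_0$ small.
In $\sN_{\delta_0}$, the regions $|w|<2$ of the different charts are disjoint.
The complement of the regions $|w|\le\frac12$ is a bounded part of $(q,p,x)$-space, and we may assume that $\tilde V$ is defined there.

In each chart, both vector fields have $w$-component close to $\pm1$ for $\frac12<|w|<2$.
Since the holonomy is trivial, the orbits of $\tilde V$ are graphs over this annulus.
Given a point $P$ over the annulus, follow its orbit to the point $P_1$ with $w=1$.
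The time from $P_1$ to $P$ is $(x(P)-x(P_1))/\hbar$, so it is single-valued.
Let $\Gamma(P)$ be the point reached from $P_1$ by the flow of $V_\star$ for the same time.
Then $\Gamma$ is holomorphic, preserves $x$, carries $\tilde V$ to $V_\star$, and is negligibly close to the identity.

Let $\kappa(|w|)$ be a smooth cutoff that vanishes for $|w|\le\frac23$ and equals $1$ for $|w|\ge1$.
For $\sigma\in\CC$ with $|\sigma|<2$, put
\[
 \Gamma_\sigma=\mathrm{id}+\sigma\kappa\,(\Gamma-\mathrm{id})
\]
in the coordinates $(w,v)$.
On the regions $|w|<2$, pull back the complex structure by the map $(\Gamma_\sigma,x,\hbar,\sigma)$.
This map is holomorphic where $|w|>1$.
So we obtain an integrable complex structure $\tilde J$ on the part of $\sN_{\delta_0}\times\{|\sigma|<2\}$ over the sector.
It equals the standard structure outside the regions $|w|\le1$, and on the slice $\sigma=0$.
It is negligibly close to the standard structure in every $C^k$ norm, and $x$, $\hbar$, $\sigma$ remain holomorphic.

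On the slice $\sigma=1$, the fields $\Gamma_1^*V_\star$ and $\tilde V$ agree for $1<|w|<2$.
They glue to a $\tilde J$-holomorphic vector field, which we again call $\tilde V$.
It is negligibly close to $V_\star$ on all of $\sN_{\delta_0}$.

\step{Step 3. Straightening the surface $x=0$.}
Put $\eta=1/\hbar$.
To simplify the notation, suppose that the sector is bisected by the positive axis.
Restrict to $x=0$ and apply $\cD_{\eta^{1/h}}$.
By Lemma~\ref{lem:psh}(3), for some $\epsilon_0>0$ we obtain a complex structure $\tilde J$ on the set of $(P,\eta,\sigma)$ with
\[
 P\in\cM_{0,1,\theta(1/\eta)},\qquad \psi(P)<\epsilon_0|\eta|,\qquad |\sigma|<2,
\]
and with $1/\eta$ in the sector.
We measure lengths by $g+|d\eta|^2+|d\sigma|^2$.
By Lemma~\ref{lem:psh}(1), the change of scale costs only powers of $|\eta|$.
So $\tilde J$ still differs from the standard structure by $O(e^{-c|\eta|})$, for some $c>0$, together with as many derivatives as we need.

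Put
\[
 \varphi=\psi+|\sigma|^2+\log(1+|\eta|^2).
\]
By Lemma~\ref{lem:psh}(2), its Levi form is at least a constant times $|\eta|^{-4}$.
The same is therefore true for $\tilde J$ when $|\eta|$ is large.
For $0<\epsilon<\epsilon_0$, let $\Omega$ be the subset where $\varphi<\epsilon\Re\eta$.
It is a Stein manifold.
Indeed, a strictly plurisubharmonic exhaustion is obtained by adding subharmonic exhaustions of the domains of $\eta$ and $\sigma$ to $\varphi-\log(\epsilon\Re\eta-\varphi)$.

Let $\Xi$ be the $(1,0)$ part, for $\tilde J$, of the coordinate vector field $\partial/\partial\sigma$.
Then $\Xi\sigma=1$ and $\Xi\eta=0$.
So $\bar\partial\Xi$ takes values in the tangent bundle $\mathcal T$ of the fibres of $(\eta,\sigma)$, and it is $O(e^{-c|\eta|})$.

We use the H\"ormander--Demailly theorem \cite[Chapter~VIII, Theorem~6.1]{Demailly} in the following form.
On a Stein manifold of dimension $N$ with a K\"ahler form $\varpi$, let $F$ be a Hermitian holomorphic bundle whose curvature is at least $\varpi$ in the sense of Nakano.
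Then every square-integrable $\bar\partial$-closed $F$-valued $(N,1)$-form is $\bar\partial$ of a form of no larger $L^2$ norm.

Take $\varpi=i\partial\bar\partial\varphi$, which is comparable to our metric up to powers of $|\eta|$.
Take $F=\mathcal T\otimes K_\Omega^{-1}\cong\mathcal T\otimes\det\mathcal T$, where $K_\Omega$ is the canonical bundle, and give it the metric induced by the $\tilde J$-Hermitian part of $g$.
By Lemma~\ref{lem:psh}(2), its curvature is at least $-C\varpi$, with $C$ independent of $\epsilon$.
Multiply the metric by $e^{-(C+1)\varphi+c\Re\eta}$.
As $\Re\eta$ is pluriharmonic, the curvature condition now holds.
The form $\bar\partial\Xi$ is square-integrable, because volumes grow polynomially.
So there is a section $\zeta$ of $\mathcal T$ with $\bar\partial\zeta=\bar\partial\Xi$ and finite weighted $L^2$ norm.

Choose $\epsilon$ so that $(C+1)\epsilon\le c/2$.
The weight is then at least $e^{c\Re\eta/2}$ on $\Omega$.
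Interior estimates for $\bar\partial$, in the charts of Lemma~\ref{lem:psh}(1), show that $\zeta$ is negligible on the set where $\psi<\frac\epsilon2\Re\eta$ and $|\sigma|<\frac32$, in a slightly smaller sector.

The vector field $\Xi-\zeta$ is $\tilde J$-holomorphic.
Its flow from $\sigma=1$ to $\sigma=0$ preserves $\eta$ and moves $P$ by a negligible distance.
Undo the dilation and use Lemma~\ref{lem:psh}(3) again.
For some $\delta_1>0$, we obtain a map $\Theta_0$ on $\sN_{\delta_1}\cap\{x=0\}$ that preserves $\hbar$.
It is holomorphic from the structure $\tilde J$ at $\sigma=1$ to the standard structure.
It is within $O(e^{-c_1/|\hbar|})$ of the identity, for some $c_1>0$.

\step{Step 4. Transport in $x$.}
Let $\tilde F^t$ and $F^t$ be the flows of $\tilde V$ and $V_\star$, along straight paths of complex time.
For $P\in\sN_\delta$, with $x=x(P)$, put
\[
 \Theta(P)=F^{\,x/\hbar}\circ\Theta_0\circ\tilde F^{-x/\hbar}(P).
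\]
The times are at most $\delta/|\hbar|$.
By \eqref{eq:slowdrift}, and since $\tilde V-V_\star$ is negligible, $\tilde E$ changes by $O(\delta)$ along both flows.
So the orbits stay in $\sN_{\delta_1}$ if $\delta$ is small, and $\Theta$ is well defined.
It is holomorphic from $\tilde J$ to the standard structure, depends holomorphically on $\hbar$, and carries $\tilde V$ to $V_\star$.

Decrease $c_1$, if necessary, so that $\tilde V-V_\star=O(e^{-c_1/|\hbar|})$.
By Gr\"onwall's inequality, $\Theta$ is within $O(e^{(C'\delta-c_1)/|\hbar|})$ of the identity, where $C'$ does not depend on $\delta$.
This is negligible once $C'\delta<c_1$.

Near the origin, $\tilde J$ is the standard structure and $\tilde V$ is the vector field of Step~1.By Cauchy's estimates, $\Theta$ is injective on a fixed neighbourhood of the origin.
Composing the coordinates of Step~1 with $\Theta$, and undoing the constant dilation, gives a map $\Psi$ with the same expansion as before and with $\mathcal W=0$.
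\end{proof}

\end{document}
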